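\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Waiting-time scaling functions of marked renewal processes with dependent sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many crackling-noise systems the distribution of waiting times keeps its shape when the size threshold is raised. For a renewal process with independent sizes, only the exponential law and one family of double power laws have this property. Here the sizes may depend on each other and on past and future waiting times, as long as the events above each threshold cut the process into independent, identically distributed blocks. We determine all the scaling functions of this class, exact or asymptotic. They are given by one formula, containing an exponent and an essentially arbitrary probability distribution. When the mean is finite, a law is a scaling function if and only if its forward recurrence time is self-decomposable. In particular, a gamma law is allowed exactly when its shape parameter is at most 4, and a Weibull law when its shape parameter is at most 1. Explicit processes realize the gamma and stretched-exponential forms used for real data, with independent waiting times and absolutely summable covariances of magnitudes and times. Long-range correlations, in their usual sense, are therefore not needed for a non-Poissonian scaling law.
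\end{abstract}

\maketitle

\section{Introduction}

Slowly driven systems often release their energy in bursts with power-law distributed sizes, a behavior known as crackling noise \cite{Sethna}. Scale invariance also shows up in the timing of the bursts. If the events below a size threshold are discarded and time is rescaled, the distribution of waiting times is found not to depend on the threshold. Collapses of this kind have been reported for earthquakes \cite{Bak,Corral04}, rock fracture \cite{Davidsen}, solar flares \cite{Baiesi} and climate records \cite{Bunde}, with gamma, stretched-exponential or power-law scaling functions.

Corral \cite{Corral08,Corral14} studied this operation as a renormalization transformation. For a renewal process with independent sizes, its fixed points and limits have Laplace transform $1/(1+z^\alpha)$, with $0<\alpha\le1$, up to the unit of time. These are the exponential and Mittag-Leffler laws of the rarefaction theorems of R\'enyi and Kovalenko \cite{Renyi,Kovalenko}, and they do not fit the observations. Letting each waiting time depend on the preceding size \cite{Corral05} leads to the same limits. Reference \cite{Corral08} asked whether some scaling functions are preferred, and suggested that long-range correlations are necessary to obtain any others.

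Two lines of work in probability are close to this problem. In one-dimensional coarsening, the successive removal of the shortest intervals preserves the renewal property and produces other self-similar laws \cite{DGY,BDG}. Faggionato {\it et al.} \cite{FMRT,FRT} proved convergence to one-parameter families of such laws. Bertoin \cite{Bertoin} showed that one regenerative set can be embedded in another, by deletions that do not anticipate the future of the larger set, exactly when the ratio of their Laplace exponents is completely monotone. Particular continuous families of nested regenerative sets are constructed in Refs.~\cite{Marchal,Evans}.

We classify the scaling functions of a class of processes that contains the three models of Ref.~\cite{Corral08} and prescribes no rule for assigning the sizes. The main difficulty is to prove that the list is complete. A size may depend on later waiting times, as it does whenever large events trigger activity, and then Bertoin's criterion does not apply. We show by a counting argument on periodic sequences that the continuity of the threshold forces the same condition.

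\section{Scaling Law for Hierarchical Renewal Processes}

Consider a stationary sequence $(\tau_i,s_i)$, $i\in\mathbb Z$, where $0<\tau_i<\infty$ is the time between events $i-1$ and $i$, and the size $s_i$ has a continuous distribution. We use the magnitude $M_i=-\ln\Pr[s>s_i]$, which is exponential with unit mean. For power-law sizes it is the Gutenberg-Richter magnitude in suitable units. We assume that arbitrarily large magnitudes occur with probability one.

An event with $M_i>m$ is called an $m$-event. These events form a fraction $p=e^{-m}$ of the total, and their statistics are always taken conditionally on $M_0>m$. If $\tau^{(m)}$ is the waiting time between $m$-events, the scaling law reads
\begin{equation}
\tau^{(m)}\stackrel{d}{=}e^{m/\alpha}X\qquad\text{for all }m\ge0,
\label{scaling}
\end{equation}
with $\alpha>0$. When the mean is finite, $\alpha=1$ and this is the usual rescaling by the mean. We denote by $F$ the law of $X$, by $f$ its density (the scaling function), by $S(t)=\Pr[X>t]$ its survivor function, and by $\phi(z)=\av{e^{-zX}}$ its Laplace transform.

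For $m\le m'$, the interval between two consecutive $m'$-events is filled by waiting times between $m$-events. Their ordered list is an $(m,m')$-{\it block}. We call the process a {\it hierarchical renewal process} if, for all $0\le m\le m'$, the successive $(m,m')$-blocks are independent and identically distributed (iid). The case $m=m'$ says that the process is renewal at every threshold. The marked Poisson process and the marked renewal process satisfy this definition. So does the correlated model of Refs.~\cite{Corral05,Corral08}, in which the pairs $(s_{i-1},\tau_i)$ are iid.

Which scaling functions can such a process have? Let $E_1(x)=\int_x^\infty e^{-u}du/u$.

\medskip\noindent{\bf Theorem 1.} {\it
(a) Let $0<\alpha\le1$ and let $Y$ be a positive random variable with $\av{\ln^+(1/Y)}<\infty$. Then
\begin{equation}
\phi(z)=1-\exp\left[-\alpha\,\av{E_1(zY)}\right]
\label{main}
\end{equation}
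is the Laplace transform of a probability density, which determines $\alpha$ and the law of $Y$.

(b) A hierarchical renewal process satisfying Eq.~(\ref{scaling}) exists if and only if $\alpha\le1$ and $\phi$ has the form (\ref{main}), with the same $\alpha$.

(c) Suppose that, for a hierarchical renewal process and some $\alpha_0>0$, the variable $e^{-m/\alpha_0}\tau^{(m)}$ converges in law as $m\to\infty$ to a variable $X$ with $0<X<\infty$. Then $\phi$ has the form (\ref{main}) with some $\alpha\le\alpha_0$.}
\medskip

The fixed points of Ref.~\cite{Corral08} are those for which $Y$ has the same law as $X$. The limit laws of Ref.~\cite{FMRT} are those for which $Y$ is constant.

The proof uses the function
\begin{equation}
\psi(z)=-\frac{z\phi'(z)}{1-\phi(z)} .
\end{equation}
For any positive $X$ we have $0<\psi\le1$, by concavity of $1-\phi$, and $\psi(\infty)=0$. Moreover,
\begin{equation}
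1-\phi(z)=\exp\left[-\int_z^\infty\psi(u)\frac{du}{u}\right],
\qquad
Q_a(z)\equiv\frac{1-\phi(az)}{1-\phi(z)}=\exp\int_1^a\psi(uz)\frac{du}{u}.
\label{Q}
\end{equation}
Recall that a function on $z>0$ is completely monotone (CM) if and only if it is the Laplace transform of a positive measure on $[0,\infty)$. Sums, products and finite pointwise limits of CM functions are CM \cite{Feller}. By Eq.~(\ref{Q}), and since $\psi=\lim_{a\downarrow1}(Q_a-1)/(a-1)$,
\begin{equation}
\phi\text{ has the form (\ref{main})}
\iff \psi\text{ is CM}
\iff Q_a-1\text{ is CM for all }a>1 .
\label{equiv}
\end{equation}
In that case $\psi(z)=\alpha\av{e^{-zY}}$ and $Q_a(0^+)=a^\alpha$.

\section{Models for Time-Size Scale Invariance with Dependent Sizes}

\subsection{General Hierarchical Renewal Process}
\label{necessity}

We first relate the change of time scale to the fraction of surviving events. We use the cycle formula of Kac: if a stationary sequence is cut into finite blocks, with cuts of density $1/\mu$, the mean of a sum over a block is $\mu$ times the stationary mean of the summand. In particular, the number $N$ of entries of a block has mean $\mu$.

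\medskip\noindent{\bf Lemma.} {\it Let an iid sequence with law $F$ be cut into finite blocks in a jointly stationary way, with cuts of density $1/\mu$. Let $\tilde\phi$ be the Laplace transform of the duration of a block. Then $(1-\tilde\phi)/(1-\phi)\le\mu$, and the ratio tends to $\mu$ as $z\to0$.}
\medskip

To see this, color each entry $x$ red with probability $1-e^{-zx}$, independently. The colors are iid, and red has probability $q=1-\phi(z)$. Counting the last red entry of each block gives $(1-\tilde\phi)/\mu=q-d$, where $d\ge0$ is the density of red entries whose next red entry lies in the same block. This proves the inequality.

Consecutive red entries at distance at most $J$ have density at most $Jq^2$. The other pairs counted by $d$ span disjoint stretches of more than $J$ sites, inside blocks longer than $J$. Their density is thus at most $\vartheta(J)/J$, where $\vartheta(J)\to0$ is the probability that a given site lies in such a block. Taking $J=\lceil\eta/q\rceil$ gives $\limsup_{z\to0}d/q\le\eta$ for every $\eta>0$, and the lemma follows.

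We now prove part (c) of Theorem 1 and the necessity in part (b), in four steps.

{\it Step 1: the law of a block.} Regard a block as a word $w=w_1\dots w_N$ whose letters are positive numbers, with duration $|w|=\sum_i w_i$. Fix $\mu=1+\epsilon$. Let $B^{(m)}$ be the law of an $(m,m+\ln\mu)$-block and $F^{(m)}$ the law of $\tau^{(m)}$, with all times divided by $e^{m/\alpha_0}$.

Concatenate independent blocks, and let $U^{(m)}_n(A)$ be the probability that the first $n$ letters lie in the set $A$ and that a block ends at letter $n$. An $m$-event starts a block with probability $1/\mu$, and both the blocks and the letters are iid. Hence
\[
U^{(m)}_n\le\mu\,(F^{(m)})^{\otimes n}.
\]
Together with $\av N=\mu$, this makes the laws $B^{(m)}$ tight along any sequence $m\to\infty$. Let $B$ be a limit point, and define $U_n$ from $B$ in the same way. Then $|w|$ has the law of $\mu^{1/\alpha_0}X$ under $B$, and we have $\av N\le\mu$ and $U_n\le\mu F^{\otimes n}$.

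The factor $\mu$ can be removed. Independence of the blocks gives $U_n(A)^k\le U_{kn}(A^k)\le\mu F^{\otimes n}(A)^k$ for every $k$, so
\begin{equation}
U_n\le F^{\otimes n}.
\label{dom}
\end{equation}
Write $B=B_1+R$, where $B_1$ is carried by the one-letter words and $R$ by the longer ones. By Eq.~(\ref{dom}), $K=F-B_1$ is a positive measure. Its mass is $B[N\ge2]\le\epsilon$, and $\int N\,dR\le2\epsilon$. Denoting by a hat the integral of $e^{-z|w|}$,
\begin{equation}
\phi(z)-\phi(\mu^{1/\alpha_0}z)=\hat K(z)-\hat R(z).
\label{KR}
\end{equation}

{\it Step 2: a finite alphabet.} For an integer $J$, replace each letter $x$ by $\min(\lceil Jx\rceil/J,\,J)$, and mark the resulting transforms with a subscript $J$. Rounding changes $e^{-z|w|}$ by at most $N\eta_J$, where $\eta_J=z/J+e^{-zJ}$. Therefore
\begin{equation}
|\phi-\phi_J|\le\eta_J,\qquad
|(\hat K-\hat R)-(\hat K_J-\hat R_J)|\le3\epsilon\eta_J .
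\label{round}
\end{equation}
Let $\pi(x)$ be the $F$-probability of a rounded letter. Letters with $\pi(x)=0$ do not occur under $B$ and are dropped. Let $\pi_*>0$ be the smallest remaining value. For a rounded word put $\pi(w)=\prod_i\pi(w_i)$ and $b(w)=B(w)/\pi(w)$.

Give to each way of cutting a word into pieces the weight $\prod b(\text{piece})$. Equation (\ref{dom}) says that {\it the total weight of the cuttings of any word is at most one}. For single letters, the bound on the mass of $K$ gives $0\le1-b(x)\le\epsilon/\pi_*$.

Expanding $1/(1-\phi_J)$ as a sum over words, we find
\[
\frac{\hat K_J-\hat R_J}{1-\phi_J}
=\sum_{w}\pi(w)e^{-z|w|}\Big[1-b(w_1)-\sum_{l=2}^{n}b(w_1\dots w_l)\Big],
\]
where $w$ runs over the nonempty words and $n$ is its number of letters. The factor $\pi(w)e^{-z|w|}$ is invariant under cyclic rotations of $w$. We may therefore replace the bracket by its average over rotations, $[G(w)-L(w)]/n$, where
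\[
G(w)=\sum_{i=1}^n[1-b(w_i)],\qquad
L(w)=\sum_{i=0}^{n-1}\sum_{l=2}^{n}b(w_{i+1}\dots w_{i+l}),
\]
with indices taken modulo $n$.

{\it Step 3: periodic words.} Let $P=\prod_{i=1}^n b(w_i)$. We claim that
\begin{equation}
P+P^2L(w)\le1 .
\label{key}
\end{equation}
Let $v_j\le1$ be the total weight of the cuttings of $w^j$, the word $w$ repeated $j$ times, with $v_0=1$. Let $c_j$ be the weight of those with no interior cut at a multiple of $n$. Then $\sum_{j\ge0}v_jx^j=\sum_{k\ge0}(\sum_{j\ge1}c_jx^j)^k$. The left side is finite for $0<x<1$, which forces $\sum_jc_j\le1$.

The cutting of $w$ into single letters contributes $P$ to $c_1$. For each pair $(i,l)$ in the definition of $L$, take one piece at positions $i+1,\dots,i+l$ and single letters elsewhere. If $i+l\le n$ this is a cutting of $w$, counted in $c_1$. Otherwise it is a cutting of $ww$ with no cut at $n$, counted in $c_2$. These cuttings are all different. Each position of $w$ occurs at most twice among the single letters, so the weight is at least $P^2\,b(w_{i+1}\dots w_{i+l})$. Summing gives Eq.~(\ref{key}).

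Since $1-P\le G$, Eq.~(\ref{key}) implies $P^2L\le G$, and so
\begin{equation}
\frac{G-L}{n}\ge-\frac{(1-P^2)L}{n}\ge-\frac{2GL}{n}\ge-\frac{2\epsilon}{\pi_*}L .
\label{almost}
\end{equation}

{\it Step 4: the limit.} By Eq.~(\ref{almost}), the function
\[
H(z)=\frac{\hat K_J-\hat R_J}{\epsilon(1-\phi_J)}
+\frac{2}{\pi_*}\sum_w\pi(w)e^{-z|w|}L(w)
\]
is a sum of exponentials with nonnegative coefficients, so it is CM. To bound its second term, undo the rotations and write $w$ as a word $v$ of at least two letters followed by $j$ further letters:
\[
\sum_w\pi(w)e^{-z|w|}L(w)
=\sum_vR(v)e^{-z|v|}\sum_{j\ge0}[N(v)+j]\,\phi_J^{\,j}
\le\frac{2\epsilon}{(1-\phi_J)^2}.
\]
The number $\pi_*$ depends on $J$ but not on $\epsilon$. We can thus let $J\to\infty$ and $\epsilon\to0$ with $\epsilon/\pi_*\to0$. By Eqs.~(\ref{KR}) and (\ref{round}), $H(z)\to\psi(z)/\alpha_0$ for each $z>0$. Hence $\psi$ is CM, and Eq.~(\ref{main}) holds with $\alpha=\psi(0^+)\in(0,1]$.

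It remains to identify $\alpha$. For $a=\mu^{1/\alpha_0}$, the inequality in the lemma passes to the limit $m\to\infty$ and gives $Q_a\le\mu$. Since $Q_a(0^+)=a^\alpha$, we get $\alpha\le\alpha_0$. If the scaling law is exact, the lemma gives $Q_a(0^+)=\mu$, so $\alpha=\alpha_0$. This proves part (c) and the necessity in part (b).

\subsection{Process with a Prescribed Scaling Function}

Does every pair $(\alpha,Y)$ occur? Define $\phi$ by Eq.~(\ref{main}), so that $\psi=\alpha\av{e^{-zY}}$, and put $\hat S=(1-\phi)/z$. Then
\[
-\frac{\hat S'(z)}{\hat S(z)}=\frac{1-\psi(z)}{z}
=\int_0^\infty e^{-zt}\,(1-\alpha\Pr[Y\le t])\,dt
\]
is CM, because $\alpha\le1$. Repeated differentiation shows that $\hat S$ is CM, and so is $-\phi'=\psi\hat S$. As $\phi(0^+)=1$ and $\phi(\infty)=0$, the function $\phi$ is the transform of a probability law on $(0,\infty)$. Inverting $-\phi'=\psi\hat S$ shows that this law has a density, with
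\begin{equation}
t f(t)=\alpha\,\av{S(t-Y)\,1_{Y\le t}} .
\label{density}
\end{equation}
Since $\psi$ determines $\alpha$ and the law of $Y$, part (a) is proved.

Next we construct one thinning step, by the filling method for stopping a random walk \cite{Rost}. For $a>1$, Eq.~(\ref{Q}) shows that $Q_a$ is the transform of a measure $Q=\delta_0+Q_+$, with $Q_+\ge0$ and total mass $a^\alpha$. If $F_a$ is the law of $aX$, the definition of $Q_a$ reads
\[
Q*F=Q_++F_a .
\]
Hence $\sigma=dF_a/d(Q*F)$ takes values in $[0,1]$. Start a renewal process of law $F$ at a retained event. Retain each later event with probability $\sigma(t)$, where $t$ is the time since the last retained one.

Let $\mathcal T\nu=(1-\sigma)\,(\nu*F)$. Then $\mathcal T^n\delta_0$ is the law of the time of the $n$-th event, restricted to the case in which the first $n$ events are all discarded. We have $Q=\delta_0+\mathcal TQ$, and $\mathcal T^nQ\le Q*F^{*n}\to0$ on bounded sets. Therefore $\sum_{n\ge0}\mathcal T^n\delta_0=Q$. The number of steps to the next retained event thus has mean $a^\alpha$, and its time has law $\sigma\,(Q*F)=F_a$. The rule restarts at each retained event, so the blocks are iid.

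To treat all thresholds at once, take the grid of spacing $2^{-j}$ in $[0,j]$. Apply this step repeatedly with $a=\exp(2^{-j}/\alpha)$, changing the unit of time by the factor $a$ after each step. Give each event a magnitude equal to the last level at which it is present, plus $2^{-j}$. For levels on the grid, the blocks are iid, Eq.~(\ref{scaling}) holds, and $m$-events have frequency $e^{-m}$. The marked sequence regenerates at the top level, with cycles of finite mean length $e^j$. It therefore has a stationary version with the same properties.

The marginals of these stationary sequences are tight. A subsequence thus converges in law to a stationary sequence with $\tau_0$ of law $F$ and $M_0$ exponential. In the limit, given $M_0>m'$, there are almost surely infinitely many $m'$-events, by Poincar\'e recurrence, and no magnitude equals $m$ or $m'$. At such a sequence the first $k$ blocks are continuous functions of the sequence. Independence of the blocks and Eq.~(\ref{scaling}) therefore pass to the limit for dyadic $m,m'$. They extend to all $m,m'$ by approximation from above.

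Finally, we check that large events have not been lost. Let $\theta>0$ be the probability that some $m$-event exists. This event is shift invariant and the iid sequence $(\tau_i)$ is ergodic, so conditioning on it leaves the law of $(\tau_i)$ unchanged. The conditional density of $m$-events is $e^{-m}/\theta$. The lemma gives $Q_a\le\theta e^m$ for $a=e^{m/\alpha}$, whereas $Q_a(0^+)=e^m$. Hence $\theta=1$, and Theorem 1 is proved.

\subsection{Process with a Decreasing Hazard Rate}
\label{hazard}

For the forms fitted to data there is a direct construction. Suppose that the hazard rate $h=f/S$ is positive and continuous on $(0,\infty)$, and that
\begin{equation}
h(t)\text{ is nonincreasing},\qquad t\,h(t)\text{ is nondecreasing}.
\label{mono}
\end{equation}
We have $1/h(t)=\int_0^\infty f(t+u)du/f(t)$ and $1/[th(t)]=\int_1^\infty f(tu)du/f(t)$. So Eq.~(\ref{mono}) holds if $f'/f$ is nondecreasing and $tf'/f$ is nonincreasing. This covers
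\begin{equation}
f(t)\propto t^{\gamma-1}e^{-t^\delta}\quad(0<\gamma,\delta\le1),
\qquad\qquad
f(t)=\frac{\kappa}{(1+t)^{1+\kappa}}\quad(\kappa>0).
\label{examples}
\end{equation}

We apply the classical coupling of renewal processes through their hazard rates \cite{Miller,Whitt} to all thresholds simultaneously. The hazard rate of $aX$ is $h_a(t)=h(t/a)/a$, which is nonincreasing in both $t$ and $a$. Take iid waiting times $\tau_i$ of law $F$ and independent variables $\xi_i$, uniform on $(0,1)$. For each $a\ge1$ define the age $A_i$, the time since the last retained event, by
\begin{equation}
A_i=\begin{cases}
0&\text{if }\xi_i<h_a(A_{i-1}+\tau_i)/h(\tau_i),\\
A_{i-1}+\tau_i&\text{otherwise.}
\end{cases}
\label{rule}
\end{equation}
The acceptance probability is at most one, and $A_i$ is nondecreasing in $A_{i-1}$ and in $a$. At time $u$ after event $i-1$, the next event arrives at rate $h(u)$, so a retained one arrives at rate $h_a(A_{i-1}+u)$. The retained events therefore form a renewal process of law $F_a$.

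Start from $A_0=0$, let $N$ be the index of the next retained event, and put $t_n=\tau_1+\dots+\tau_n$. Since $N$ is a stopping time, telescoping $1-e^{-zt_N}$ gives $Q_a(z)=\av{\sum_{n=0}^{N-1}e^{-zt_n}}$. By Eq.~(\ref{equiv}), $F$ belongs to the family (\ref{main}), and $\av N=a^\alpha$. We set $a=e^{m/\alpha}$ and write $A_i^m$ for the age. This Markov chain is positive recurrent, and its stationary law gives probability $e^{-m}$ to the state $0$.

Now start the chains at age $0$ at index $-n$. The age $A_i^m$ is nondecreasing in $n$ and stochastically bounded by the stationary law. It takes values in the discrete set $\{0,\tau_i,\tau_i+\tau_{i-1},\dots\}$, so it is eventually constant. The limit is stationary. Define $M_i$ as the supremum of the rational $m$ with $A_i^m=0$. For each $m$, the events $M_i>m$ and $A_i^m=0$ then agree almost surely. At an $m'$-event all the ages of lower levels vanish, so the blocks are iid. We have obtained a hierarchical renewal process satisfying Eq.~(\ref{scaling}).

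The whole marked process is self-similar. Indeed, at an $m$-event, $\xi_i$ divided by its acceptance probability is uniform and independent of the past and of $\tau_i$. In rescaled time, the $m$-events therefore obey the same rule (\ref{rule}).

\subsection{Process with a Finite Mean Waiting Time}

If $\av X<\infty$, the time from a random instant to the next event has density $S(t)/\av X$. Call this forward recurrence time $Z$. It is {\it self-decomposable} if, for each $a>1$, $aZ$ has the law of $Z$ plus an independent nonnegative variable \cite{Feller}. Since $\av{e^{-azZ}}/\av{e^{-zZ}}=Q_a(z)/a$ and $Q_a(\infty)=1$, Eq.~(\ref{equiv}) gives the following form of Theorem 1.

\medskip\noindent{\bf Corollary.} {\it A law with finite mean is the scaling function of a hierarchical renewal process if and only if its forward recurrence time is self-decomposable.}
\medskip

Several restrictions follow. Two of them use the Landau-Pringsheim theorem: the Laplace transform of a positive measure is singular at its real abscissa of convergence \cite{Widder}.

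{\it Gamma laws are allowed exactly for shape $\gamma\le4$.} With $\phi=u^{-\gamma}$ and $u=1+z$, we have $\psi=\gamma\Psi_\gamma(u)$, where
\[
\Psi_\gamma(u)=\frac{1-1/u}{u^\gamma-1}.
\]
This is analytic at every real $u>0$. If $\psi$ is CM, it must then be analytic in the half-plane $\mathrm{Re}\,u>0$. For $\gamma>4$ this fails, because of the pole at $u=e^{2\pi i/\gamma}$.

For $\gamma=4$ we have $\Psi_4=1/[(u+1)\,u\,(u^2+1)]$. This is the transform of the convolution of $e^{-t}$ with $1-\cos t$, so it is CM on $u>0$. For $\gamma=4\theta$ with $0<\theta<1$, write
\[
\Psi_\gamma(u)=\Psi_4(u^\theta)\,\frac{1-u^{-1}}{1-u^{-\theta}} .
\]
The first factor is CM, because $u^\theta$ is positive and has a CM derivative \cite{Feller}. The second factor is analytic off the negative axis, tends to $1$ at infinity, and is $O(|u|^{\theta-1})$ at zero. Cauchy's formula gives
\[
\frac{1-u^{-1}}{1-u^{-\theta}}
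=1+\frac{\sin\pi\theta}{\pi}\int_0^\infty
\frac{(1+x)\,x^{\theta-1}}{x^{2\theta}-2x^\theta\cos\pi\theta+1}\,\frac{dx}{x+u},
\]
which is CM too. So $\psi$ is CM for all $\gamma\le4$.

{\it Thin tails are excluded.} Suppose that $S(t)\le Ce^{-ct^\delta}$ with $c>0$ and $\delta>1$. Then $1-\phi$ is entire of finite order, and its only real zero is a simple one at the origin. If $\psi$ were CM it would be entire, so $1-\phi$ would have no other complex zero. Hadamard's theorem would give $1-\phi=ze^{\text{polynomial}}$, which cannot tend to $1$ as $z\to+\infty$. Together with Eq.~(\ref{examples}), this shows that Weibull laws ($\gamma=\delta$) and stretched exponentials ($\gamma=1$) are allowed exactly for $\delta\le1$. All bounded laws are excluded.

{\it The process cannot be nearly periodic.} As $z\downarrow0$, $E_1(zy)+\ln z$ decreases to $-\gamma_E-\ln y$, where $\gamma_E$ is Euler's constant. For $\alpha=1$, Eq.~(\ref{main}) then gives $\av X=\exp(\gamma_E+\av{\ln Y})$. Multiplying Eq.~(\ref{density}) by $t$ and integrating gives $\av{X^2}=2\av X\av Y$ when the variance is finite. By Jensen's inequality,
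\begin{equation}
\frac{\sqrt{\mathrm{Var}\,X}}{\av X}\ge\sqrt{2e^{-\gamma_E}-1}\simeq0.35 .
\end{equation}
Equality holds exactly when $Y$ is constant.

\subsection{Process without a Finite Mean Waiting Time}

For $\alpha<1$, the relation $Q_a(0^+)=a^\alpha$ and Karamata's Tauberian theorem \cite{Feller} show that $S(t)$ is $t^{-\alpha}$ times a slowly varying function. The behavior at short times follows from Eq.~(\ref{density}):
\[
\alpha\,S(t)\Pr[Y\le t]\le tf(t)\le\alpha\Pr[Y\le t].
\]
If $\Pr[Y\le t]\propto t^{\gamma}$ near zero, then $f(t)\propto t^{\gamma-1}$ as $t\to0$, and $\gamma>0$ is arbitrary.

Independent sizes give $\phi=1/(1+z^\alpha)$, for which $\psi=\alpha\phi$ and $\gamma=\alpha$. This is the double power law of Ref.~\cite{Corral08}, with exponents $1-\alpha$ and $1+\alpha$. It was noted there that systems with heavy-tailed waiting times show no sign of the exponent $1-\alpha$. We now see that self-similarity imposes only the tail exponent. For instance, the second density in Eq.~(\ref{examples}) was used in Ref.~\cite{Corral08} to illustrate the flow towards the double power law. With the sizes assigned by Eq.~(\ref{rule}) it is itself an exact fixed point, with $\alpha=\kappa$ for $\kappa<1$.

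\subsection{Processes with Summable Correlations}

The waiting times of our processes are independent at every threshold. Do the magnitudes have to carry long-range correlations instead?

\medskip\noindent{\bf Theorem 2.} {\it Suppose that Eq.~(\ref{mono}) holds and $\av{X^3}<\infty$. Then the process of Sec.~\ref{hazard} satisfies}
\[
\sum_{k\in\mathbb Z}\big(|\Cov(M_0,M_k)|+|\Cov(\tau_0,M_k)|\big)<\infty .
\]

By self-similarity, the same holds above every threshold. For the proof take $\av X=1$, so that $a=1/p=e^m$. Constants $C$ do not depend on $m$. We write $M_k=\int_0^\infty I_k^m\,dm$, where $I_k^m$ is the indicator of $A_k^m=0$.

Fix $m$ and put $g_k(A)=\Pr[A_k=0\,|\,A_0=A]$. By the monotonicity of the rule, $g_k(A)$ is nonincreasing in $A$, and $g_k(0)$ decreases to $p$. Define the nondecreasing function
\[
V(A)=\sum_{k\ge0}[g_k(0)-g_k(A)].
\]
Let $T\ge0$ be the first index at which the age vanishes. By the Markov property at $T$, the sum up to $k=n$ is the mean of $\sum_{k=n-T+1}^{n}g_k(0)$, with $g_k=0$ for $k<0$. Hence $V(A)=p\,\av{T\,|\,A_0=A}$. Conditioning on one step, and using the mean return time $1/p$, we obtain
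\begin{equation}
\av{V(A_1)-V(A_0)\,|\,\text{past up to event }0}=I_0^m-p .
\label{poisson}
\end{equation}
For $A>0$, Wald's identity also gives $V(A)=\rho(pA)$, where $\rho(t)=\av{X-t\,|\,X>t}$.

We need two bounds. First, the return index $N$ satisfies
\[
\Pr[N>n]\le\Pr[t_n\le n/2]+\Pr[X/p>n/2].
\]
The first term is exponentially small in $n$, so $\av{N^3}\le C/p^3$. In the stationary state $\Pr[T=j]=p\Pr[N>j]$, and therefore
\begin{equation}
\av{V(A_0)^2}\le p^2\av{T^2}\le p^3\av{N^3}\le C .
\label{b1}
\end{equation}

Second, monotonicity gives
\[
\Delta_m\equiv\sum_{k\ge0}|g_k(A_0)-g_k(A_{-1})|=|V(A_0)-V(A_{-1})| .
\]
The difference $V(A_0)^2-V(A_{-1})^2$ has mean zero, and its modulus bounds $\Delta_m^2$. It is negative only when $A_0=0$. In that case $A_{-1}$ is smaller than the waiting time between $m$-events that ends at event $0$. Hence
\begin{equation}
\av{\Delta_m^2}\le2\av{V(A_{-1})^2I_0^m}\le2p\,\av{\rho(X)^2}\le8p\,\av{X^2}.
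\label{b2}
\end{equation}
The last step is Hardy's inequality, applied to $X+\rho(X)=u^{-1}\int_0^uS^{-1}(v)\,dv$ with $u=S(X)$ uniform.

For $k<0$, $\tau_0$ is independent of $M_k$. For $k\ge0$, its independence from $A_{-1}$ gives
\[
\Cov(\tau_0,I_k^m)=\av{(\tau_0-1)\,[g_k(A_0)-g_k(A_{-1})]}.
\]
By Eq.~(\ref{b2}) and the Cauchy-Schwarz inequality, the sum of the moduli over $k$ is at most $Ce^{-m/2}$. This is integrable in $m$, which settles the cross-covariances.

For two magnitudes, let primes refer to level $m'$, and take $k\ge0$. If $m\ge m'$, then $I_0^m=1$ implies $A_0'=0$. So $\Cov(I_0^m,I_k^{m'})=p\,[g_k'(0)-p']\ge0$. The sum over $k$ is $p\av{V'(A_0')}\le Ce^{-m}$, by Eq.~(\ref{b1}). If $m<m'$, Eq.~(\ref{poisson}) and stationarity give
\[
\Cov(I_0^m,I_k^{m'})=\av{[V(A_1)-V(A_0)]\,g_k'(A_0')}
=\av{V(A_0)\,[g_k'(A_{-1}')-g_k'(A_0')]}.
\]
The sum of the moduli is at most $\av{V(A_0)\Delta_{m'}}\le Ce^{-m'/2}$. In both cases the bound is at most $Ce^{-\max(m,m')/2}$, which is integrable over $m$ and $m'$. Negative lags follow by symmetry of the autocovariance, and Theorem 2 is proved.

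\section{Discussion}

With independent sizes there is one scaling function for each exponent $\alpha$. Among hierarchical renewal processes there is one for each $\alpha$ and each law of $Y$, and the limit of high thresholds produces no others. The analogy with the central limit theorem drawn in Ref.~\cite{Corral08} extends to this setting. Stable laws are the limits of normalized sums of iid terms, while self-decomposable laws appear when the terms are independent but not identically distributed \cite{Feller}. Coarsening by triple mergers also fits the classification. Its law $\phi=\tanh[E_1(z)/2]$ \cite{BDG,FRT} has $\psi=e^{-z}(1+\phi)/2$, which is indeed CM.

If long-range correlation means a nonsummable covariance, Theorem 2 disproves the suggestion that it is required for a non-Poissonian fixed point. A gamma law with shape below one, the form used for earthquakes \cite{Corral04}, can hold exactly at all thresholds without it. A data collapse alone is therefore not evidence of such correlations.

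A weaker version of that suggestion remains true. By the law of large numbers, the indices of the $m$-events in Theorem 2, multiplied by $p$, converge to a renewal process of law $F$. For a strongly mixing sequence such a limit must be compound Poisson \cite{HHL}. So the magnitudes are not strongly mixing unless $F$ is exponential. Dependence persists between events of probability $p$ at lags of order $1/p$, but these events are too rare to make the covariances nonsummable.

The classification relies on the independence of the blocks. We do not know which further laws appear if only the waiting times at each threshold are required to be independent. We have also not described the basin of attraction of each fixed point. Branching models of seismicity, and the additional requirement of invariance under changes of spatial region \cite{Molchan,Saichev}, lie outside the scope of these results.

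\end{document}
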